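\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm, mathtools, enumitem}
\usepackage[left=1.3in,right=1.3in,top=1.2in,bottom=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sph}{\mathbb S}
\newcommand{\hyp}{\mathbb H}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\rec}{rec}

\begin{document}

\title[Gromov's angle-shrinking conjecture]{Counterexamples to Gromov's angle-shrinking conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article, we disprove Gromov's $\angle$-shrinking conjecture in $\sph^n$ for every $n\geq 4$. We construct arbitrarily small convex spherical polytopes that cannot be collapsed, within their combinatorial type, without increasing a dihedral angle. Moreover, every Euclidean or hyperbolic polytope of the same type has a dihedral angle larger than the corresponding spherical one. For small polytopes the dimension bound is sharp: all sufficiently small spherical copies of a given Euclidean polytope can be shrunk to a point with decreasing angles, provided that the polytope is simple or has dimension three.
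\end{abstract}

\maketitle

\section{Introduction}

In his study of dihedral angles and scalar curvature, Gromov proposed the following $\angle$-shrinking conjecture.

\begin{conjecture}[{\cite[Section 7]{Gromov}}]\label{conj}
Let $X\subset\sph^n$ be a convex spherical polytope. Then there is a continuous family $X_t\subset \sph^n$, $t\in[0,1]$, with $X_0=X$, such that
\begin{enumerate}[label=$(\arabic*)$]
\item for $t<1$, $X_t$ is a convex polytope combinatorially equivalent to $X$,
\item for $t<1$, the dihedral angles satisfy $\theta_{ij}(X_t)\leq\theta_{ij}(X)$ for each pair of adjacent facets, and
\item $\dim X_1<n$.
\end{enumerate}
\end{conjecture}

Here two facets are adjacent if they share a face of codimension two. Unless stated otherwise, polytopes are compact and convex with nonempty interior, and spherical polytopes lie in an open hemisphere.

Polytopes in $\sph^n$ are the links of vertices of polytopes in $\R^{n+1}$. Thus the conjecture asserts that every convex corner can be degenerated without opening any of its angles. This ties it to Gromov's dihedral rigidity conjecture, for which we refer to Li \cite{Li}, Wang, Xie and Yu \cite{WXY, WXY3}, Brendle \cite{Brendle}, Brendle and Wang \cite{BW}, and Bi \cite{Bi}. In the index-theoretic approach, one has to deform corners while keeping an inequality between dihedral angles. The case of Conjecture \ref{conj} relevant to three-dimensional corners is known \cite[Appendix B]{WXY}. In \cite[Section 6.1]{WXY3}, the higher-dimensional case is recorded as open, and this is given as the main reason for deforming auxiliary vector fields in place of polyhedra. For simplices, Au, Luo and Stong \cite{ALS} proved that the dihedral angles of a spherical simplex always exceed those of some Euclidean simplex.

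In this paper we show that Conjecture \ref{conj} is false for all $n\geq4$. The obstruction does not involve continuity, and it persists at arbitrarily small scales. For a polytope $K\subset\R^n$ with the origin in its interior and for $\varepsilon>0$, set
\[
X_\varepsilon(K)=\Big\{\frac{(\varepsilon x,1)}{\sqrt{1+\varepsilon^2|x|^2}} : x\in K\Big\}\subset\sph^n .
\]
This is a spherical polytope of the same combinatorial type as $K$.

\begin{theorem}\label{thm:main}
For every $n\geq4$ there is a polytope $K\subset\R^n$ with the following property. For all sufficiently small $\varepsilon>0$, there is an $n$-simplex $\Delta$ spanned by vertices of $X=X_\varepsilon(K)$ such that, if $X'$ is a polytope in $\sph^n$, $\R^n$ or $\hyp^n$ and
\begin{enumerate}[label=$(\arabic*)$]
\item $X'$ is combinatorially equivalent to $X$, and
\item $\theta_{ij}(X')\leq\theta_{ij}(X)$ for each pair of adjacent facets,
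\end{enumerate}
then $X'$ is spherical and contains an isometric copy of $\Delta$. In particular, Conjecture \ref{conj} fails for $X$.
\end{theorem}

Thus, in contrast with the case of simplices, lowering the curvature of the ambient space need not allow one to lower the dihedral angles. Our second result shows that no polytope of dimension at most three, and no simple polytope, has the property in Theorem \ref{thm:main}.

\begin{theorem}\label{thm:small}
Let $K\subset\R^n$, $n\geq 2$, be a polytope with the origin in its interior. Assume that $K$ is simple or that $n\leq3$. Then Conjecture \ref{conj} holds for $X_\varepsilon(K)$ for all sufficiently small $\varepsilon>0$. Moreover, the family can be chosen so that all dihedral angles strictly decrease and $X_1$ is a point.
\end{theorem}

The bound on $\varepsilon$ depends on $K$. We do not decide Conjecture \ref{conj} for large polytopes in $\sph^3$ or for large simple polytopes.

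We outline the proof of Theorem \ref{thm:main}. We work with the dual polytope, whose edge lengths are the numbers $\pi-\theta_{ij}$ and so are not allowed to decrease.

\textbf{(1).} In Section \ref{sec:taut}, we find a convex spherical polygon with the property that every projective transformation which shortens none of its edges is an isometry. The argument is a version of Connelly's stress method for tensegrities \cite{Connelly}.

\textbf{(2).} In Section \ref{sec:chords}, we place a perturbation of this polygon among the vertices of a larger planar polygon, which is determined up to affine equivalence by the list of its pairs of parallel chords.

\textbf{(3).} In Section \ref{sec:product}, we form the product of two unbounded polyhedra built from this polygon, and record each pair of parallel chords by one hyperplane cut. The faces at infinity force every realization to retain the product structure. The cuts then determine a grid of vertices up to a projective transformation.

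\textbf{(4).} In Section \ref{sec:proof}, we choose the metric so that step (1) applies to every row of the grid. Together the rows determine the ambient inner product.

Theorem \ref{thm:small} is proved in Section \ref{sec:small}.

The idea of prescribing the shape of a polygon through the combinatorics of a higher-dimensional polytope comes from the universality theorem of Richter-Gebert \cite{RG} and the stamp theorem of Below \cite{Below} and Dobbins \cite{Dobbins}. Stamps convert projective obstructions into combinatorial ones for properties inherited by faces; see \cite{Dobbins, CP}. For Conjecture \ref{conj}, however, one rigid face of the dual does not suffice, because the polytope may collapse in the remaining directions. We therefore give a direct construction, which does not rely on these theorems. The product that we use is a subdirect product in the sense of McMullen \cite{McMullen}.

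\section{Dual cones and taut chains}\label{sec:taut}

In this section, we express the comparison of dihedral angles in terms of bilinear forms, and describe a configuration in which it forces equality.

\subsection{Dihedral angles in the three geometries}

Regard $\sph^n$, $\R^n$ and $\hyp^n$ as the unit sphere, the hyperplane $\R^n\times\{1\}$ and the upper hyperboloid in $\R^{n+1}$, and let $\kappa=1,0,-1$ be the curvature. A polytope $X$ in one of these spaces has the \emph{dual cone}
\[
Q(X)=\{v\in\R^{n+1}: v\cdot x\geq0\text{ for all }x\in X\}.
\]
It is a pointed polyhedral cone with nonempty interior. Its extreme rays correspond to the facets of $X$, its two-dimensional faces to pairs of adjacent facets, and its facets to the vertices of $X$. Combinatorially equivalent polytopes have combinatorially equivalent dual cones.

Set $G^\kappa((y,s),(y',s'))=\langle y,y'\rangle+\kappa ss'$. If $v_i$ and $v_j$ span the rays of two adjacent facets, then $G^\kappa(v_i,v_i)>0$, $G^\kappa(v_j,v_j)>0$, and
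\begin{equation}\label{eq:angle}
\cos\big(\pi-\theta_{ij}(X)\big)=\frac{G^\kappa(v_i,v_j)}{\sqrt{G^\kappa(v_i,v_i)\,G^\kappa(v_j,v_j)}}.
\end{equation}
The left-hand side is an increasing function of $\theta_{ij}\in(0,\pi)$.

\subsection{Taut chains}

Let $g$ be an inner product on $\R^3$, and let $z_0,\dots,z_9$ be nonzero vectors, with $g$-unit multiples $\hat z_0,\dots,\hat z_9$ in the same directions. For $1\leq k\leq9$ and a symmetric bilinear form $G$, put $c_k=g(\hat z_{k-1},\hat z_k)$ and
\[
B_k(G)=c_k\big(G(\hat z_{k-1},\hat z_{k-1})+G(\hat z_k,\hat z_k)\big)-2G(\hat z_{k-1},\hat z_k).
\]
Note that $B_k(g)=0$.

\begin{definition}
The chain $z_0,\dots,z_9$ is \emph{taut} for $g$ if all $c_k$ are positive and every $G$ with $B_1(G),\dots,B_9(G)\geq0$ is a multiple of $g$.
\end{definition}

\begin{lemma}\label{lem:taut}
Tautness is an open condition on $(z_0,\dots,z_9,g)$. Moreover, suppose that the chain is taut for $g$, that $G(z_k,z_k)>0$ for all $k$, and that
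\[
\frac{G(z_{k-1},z_k)}{\sqrt{G(z_{k-1},z_{k-1})\,G(z_k,z_k)}}\leq c_k\qquad(1\leq k\leq9).
\]
Then $G$ is a positive multiple of $g$.
\end{lemma}

\begin{proof}
For openness, a linear change of coordinates close to the identity allows us to keep $g$ fixed. The second condition in the definition says that $\min_kB_k(G)<0$ on the compact set of trace-free forms of norm one, and this persists under perturbation of the $z_k$.

For the second statement, the inequality of arithmetic and geometric means and $c_k>0$ give $B_k(G)\geq0$ for all $k$.
\end{proof}

\begin{lemma}\label{lem:decagon}
There is a convex decagon in an open hemisphere of $\sph^2$ whose vertices $z_0,\dots,z_9$, in cyclic order, form a taut chain for the standard inner product $g$.
\end{lemma}

\begin{proof}
Take an equilateral spherical triangle with sides of length $108^\circ$, and divide each side into arcs of lengths $12^\circ$, $84^\circ$, $12^\circ$. Starting at a corner, we obtain a closed chain $z_0,\dots,z_9=z_0$ with all $c_k>0$. We claim that it is taut.

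Suppose that the $k$-th arc has length $\beta$, midpoint $\mu$, and unit tangent $\eta$ at $\mu$. Its endpoints are $\cos(\beta/2)\mu\pm\sin(\beta/2)\eta$, and hence
\[
B_k(G)=\sin^2\beta\,\big(G(\eta,\eta)-G(\mu,\mu)\big).
\]
Let $\gamma(x)$ parametrize a side by arclength from its midpoint. The function $f=G(\gamma',\gamma')-G(\gamma,\gamma)$ has the form $a\cos2x+b\sin2x$. If all $B_k(G)\geq0$, then $f$ is nonnegative at $0$ and $\pm48^\circ$. On the other hand,
\[
f(48^\circ)+f(-48^\circ)=2\cos(96^\circ)f(0),\qquad \cos(96^\circ)<0.
\]
So all three values vanish, and $a=b=0$. This means that $G$ is a multiple of $g$ on the plane of each side. Any two of these planes share a corner, so the three multiples agree. The corners form a basis of $\R^3$, and the claim follows.

Now push the six division points slightly outward to obtain a convex polygon with nine vertices, and then cut off the corner $z_0$ slightly. The resulting chain of ten vertices is taut by Lemma \ref{lem:taut}.
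\end{proof}

\section{A polygon determined by its parallel chords}\label{sec:chords}

In this section, we include a taut chain in a convex configuration which is affinely rigid. A \emph{chord} of a finite set is a segment joining two of its points.

\begin{proposition}\label{prop:chords}
There are an inner product $g_0$ on $\R^3$, an integer $N\geq3$, and points $q_0,\dots,q_9\in\R^2$ such that, with
\[
A_i=(i/N,\,i^2/N^2),\qquad D=\{A_i:N\leq|i|\leq4N\}\cup\{q_0,\dots,q_9\},
\]
the following hold.
\begin{enumerate}[label=$(\arabic*)$]
\item Along the sequence $\dots,A_{-N-1},A_{-N},q_0,\dots,q_9,A_N,A_{N+1},\dots$, both the first coordinates and the slopes of consecutive segments strictly increase.
\item The chain $(q_0,1),\dots,(q_9,1)$ is taut for $g_0$.
\item No nonzero polynomial of degree at most two vanishes on $D$.
\item Let $p\mapsto p'$ be a bijection from $D$ to the vertex set of a convex polygon. If it preserves the cyclic order and sends parallel chords to parallel chords, then it is the restriction of an affine isomorphism.
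\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Step 1. Construction.}
Add to the decagon of Lemma \ref{lem:decagon} an eleventh vertex $z_\infty$ just beyond the edge $z_9z_0$. Choose linear coordinates $(x,y,t)$ such that $z_\infty=(0,1,0)$ and $t(z_k)>0$ for $0\leq k\leq 9$. In the plane $t=1$, the rays of the $z_k$ become the consecutive vertices $(x_k,y_k)$ of the graph of a convex piecewise linear function. After a further change of coordinates, we may assume that
\begin{itemize}
\item $-\frac12<x_0<\dots<x_9<\frac12$ and $(x_1,y_1)=(0,0)$;
\item the slopes of the nine segments lie in $(-1,1)$, the first being negative and the second positive.
\end{itemize}
Let $g_0$ be the inner product of Lemma \ref{lem:decagon} in these coordinates.

We have $0<y_k<|x_k|$ for $k\neq1$. So the line from $(x_k,y_k)$ to $(1,1)$ has slope in $(0,2)$, and in $(1,2)$ if $k=9$. Likewise, the line to $(-1,1)$ has slope in $(-2,0)$, and in $(-2,-1)$ if $k=0$. These two slopes are local coordinates near $(x_k,y_k)$. For large $N$ we may therefore choose $q_k$, as close to $(x_k,y_k)$ as we wish, so that both slopes belong to $\frac1N\Z$. In particular, we take
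\[
q_1=(0,2/N).
\]
The chords $q_1A_N$, $q_1A_{-N}$ and $q_1A_{2N}$ then have slopes
\begin{equation}\label{eq:slopes}
\frac{N-2}{N},\qquad -\frac{N-2}{N},\qquad\frac{2N-1}{N}.
\end{equation}

Since $A_iA_j$ has slope $(i+j)/N$, part (1) follows from the slope bounds above. Part (2) follows from Lemma \ref{lem:taut}. A polynomial of degree at most two which vanishes at five of the $A_i$ is a multiple of $y-x^2$, and evaluation at $q_1$ proves (3). We also note that every $s/N$ with $s\in\Z$ and $|s|\leq2N$ is the slope of a chord $A_iA_j$ of $D$.

\textbf{Step 2. The points $A_i'$ form a progression on a conic.}
Let $p\mapsto p'$ be as in (4). For $N\leq i,j\leq4N-2$, the hexagon
\[
A_i,\ A_{-j},\ A_{i+1},\ A_{-j-2},\ A_{i+2},\ A_{-j-1}
\]
has parallel opposite sides. By the converse of Pascal's theorem, the corresponding primed points lie on a conic, which is nondegenerate since no three of them are collinear. Changing $i$ or $j$ by one retains five of the six points. Hence all $A_i'$ lie on one conic.

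If this conic is a hyperbola, they lie on one branch. Otherwise, there would be three points on one branch and a fourth on the other, and the middle one of the three would lie in the convex hull of the rest. So, in suitable affine coordinates, $A_i'=\Gamma(\sigma_i)$, where
\[
\Gamma(\sigma)=(\cos\sigma,\sin\sigma),\qquad(\cosh\sigma,\sinh\sigma),\qquad\text{or}\qquad(\sigma,\sigma^2).
\]
In the first case, we use the cyclic order to choose $\sigma_i$ increasing in $i$, with $\sigma_{4N}-\sigma_{-4N}<2\pi$.

Two chords of $\Gamma$ are parallel if and only if the sums of the parameters of their endpoints agree, modulo $2\pi$ in the first case. It follows that
\[
\sigma_i+\sigma_j=\sigma_k+\sigma_l\qquad\text{whenever } i<k<l<j\text{ and } i+j=k+l;
\]
in the first case, the two sides differ by less than $2\pi$. Applying this to $(i+1)+(-j-1)=i+(-j)$, we get $\sigma_i=a+ih$ for $i>0$ and $\sigma_i=b+ih$ for $i<0$, with $h\neq0$. Applying it to $(3N+1)+(-N)=N+(N+1)$, we get $a=b$. Translations and the reversal of the parameter are induced by affine maps, so we may assume that
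\[
A_i'=\Gamma(ih),\qquad h>0,
\]
and that $4Nh<\pi$ in the first case.

\textbf{Step 3. The conic is a parabola.}
Suppose not. By \eqref{eq:slopes}, the point $q_1'$ lies on the three lines
\[
\Gamma(Nh)\Gamma(-2h),\qquad\Gamma(-Nh)\Gamma(2h),\qquad\Gamma(2Nh)\Gamma(-h).
\]
The first two are distinct and are mirror images in the horizontal axis, so $q_1'$ lies on this axis. Put $\tau(\sigma)=\tan(\sigma/2)$ for the ellipse and $\tau(\sigma)=\tanh(\sigma/2)$ for the hyperbola. With upper signs for the ellipse, the line $\Gamma(a)\Gamma(-b)$ meets the horizontal axis at
\[
\frac{1\mp\tau(a)\tau(b)}{1\pm\tau(a)\tau(b)}.
\]
Hence $\tau(Nh)\tau(2h)=\tau(2Nh)\tau(h)$. Since $\tau(2\sigma)/\tau(\sigma)=2/(1\mp\tau(\sigma)^2)$, we obtain $\tau(h)^2=\tau(Nh)^2$. This contradicts $0<\tau(h)<\tau(Nh)$.

Thus the conic is a parabola, and after an affine map $A_i'=A_i$ for all $i$. The chords $q_kA_N$ and $q_kA_{-N}$ are parallel to chords of the form $A_iA_j$. So $q_k'$ lies on both of their lines, and $q_k'=q_k$.
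\end{proof}

\section{A cone with a projectively rigid grid of rays}\label{sec:product}

In this section, we fix $n\geq4$, set $m=n-2$, and construct the dual cone of our example. We write $\rec$ for the recession cone of a polyhedron.

\subsection{The two factors}

Call a pair of distinct parallel chords of $D$ a \emph{relation}. Let $\nu$ be the number of relations, let $L=\nu\binom m2$, and set
\[
D^+=D\cup\{A_i:4N<i\leq4N+2L\},\qquad P=\conv(D^+)+\{(x,y):y\geq\Lambda|x|\},
\]
where $\Lambda$ exceeds the absolute values of the slopes of all chords of $D^+$. By Proposition \ref{prop:chords}(1), the vertex set of $P$ is $D^+$, and consecutive points span edges. We call the points of $D$ the \emph{principal vertices} of $P$. The segments $A_{4N+2j-1}A_{4N+2j}$, $1\leq j\leq L$, are its \emph{spare edges}. They are pairwise disjoint and contain no principal vertex.

For $1\leq k<l\leq m$, let $\iota_{kl}\colon\R^2\to\R^m$ be the affine map sending $q_1,q_0,q_2$ to $0,e_k,e_l$. The other points of $\iota_{kl}(D^+)$ have positive $k$-th and $l$-th coordinates. If $m=2$, set $R=\iota_{12}(P)$. If $m\geq3$, set
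\[
R=\conv\Big(\bigcup_{k<l}\iota_{kl}(D^+)\Big)+C,
\]
where $C$ is an $m$-dimensional polyhedral cone whose nonzero vectors have all coordinates positive. In both cases:
\begin{itemize}
\item $R$ contains no line, and $\rec R$ has dimension $m$;
\item each coordinate hyperplane supports a facet of $R$;
\item $R_{kl}=R\cap\operatorname{span}(e_k,e_l)$ is a two-dimensional face of $R$ with vertex set $\iota_{kl}(D^+)$, in which consecutive points span edges.
\end{itemize}
The \emph{principal vertices} and the \emph{relations} of $R$ are the images of those of $P$ under all the $\iota_{kl}$. Its \emph{spare edges} are the images of those of $P$ under $\iota_{12}$.

For each relation $\{ab,cd\}$ of either factor, there is a linear function $\alpha$ which is negative on the nonzero recession vectors of that factor and satisfies, after possibly exchanging the chords,
\begin{equation}\label{eq:alpha}
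\alpha(a)=\alpha(b)<\alpha(c)=\alpha(d).
\end{equation}
For $P$, take $\alpha=sx-y$, where $s$ is the common slope. This also covers $R$ when $m=2$. When $m\geq3$, extend such a function from the plane of $R_{kl}$ and subtract a large multiple of the sum of the other $m-2$ coordinates.

\subsection{The cuts}

Assign distinct spare edges of $R$ to the relations of $P$, and distinct spare edges of $P$ to the relations of $R$. This is possible by the choice of $L$.

Consider a relation $\{ab,cd\}$ of $P$, with function $\alpha$ and spare edge $r\tilde r$. Choose an affine function $\psi$ on $\R^m$ such that
\begin{itemize}
\item $\psi(r)=\alpha(a)$ and $\psi(\tilde r)=\alpha(c)$;
\item $\psi>\max_P\alpha$ at all other vertices of $R$;
\item the linear part of $\psi$ is positive on $\rec R\setminus\{0\}$.
\end{itemize}
To obtain $\psi$, take any affine function with the first property, and add a large multiple of one that vanishes on the bounded edge $r\tilde r$ and is positive on the rest of $R$. The \emph{cut} associated with the relation is the function $\varphi(p,s)=\psi(s)-\alpha(p)$ on $\R^2\times\R^m$. By \eqref{eq:alpha},
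\begin{equation}\label{eq:marks}
\varphi(a,r)=\varphi(b,r)=\varphi(c,\tilde r)=\varphi(d,\tilde r)=0,\qquad\varphi(a,\tilde r)>0.
\end{equation}
Define the cuts associated with the relations of $R$ in the same way, with the factors exchanged. Let
\[
\Pi=\{y\in P\times R:\varphi(y)\geq0\text{ for every cut }\varphi\}\subset\R^n,
\]
and let $Q\subset\R^{n+1}$ be the closure of the cone over $\Pi\times\{1\}$. We use coordinates $(p,r,t)\in\R^2\times\R^m\times\R$.

\begin{lemma}\label{lem:cuts}
The cone $Q$ is pointed and has nonempty interior. Moreover:
\begin{enumerate}[label=$(\arabic*)$]
\item $Q\cap\{t=0\}=\rec P\times\rec R\times\{0\}$ is a facet of $Q$.
\item For each nonempty face $f$ of $R$, the set $\Pi_f=\Pi\cap(P\times f)$ is a face of $\Pi$ of dimension $2+\dim f$. The facets containing it are exactly the $\Pi_F$, where $F\supset f$ is a facet of $R$. The same holds with the factors exchanged.
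\item If $p$ and $r$ are principal, then $(p,r)$ is a vertex of $\Pi$, and $q_{k-1}q_k\times\{r\}$ is an edge of $\Pi$ for $1\leq k\leq 9$.
\item For each cut, the five points in \eqref{eq:marks} are vertices of $\Pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
The linear part of every cut is positive on $(\rec P\times\rec R)\setminus\{0\}$. Take $p$ in the interior of $P$, $r$ in the relative interior of $f$, and $u\in\rec P\setminus\{0\}$. For large $\lambda$ all cuts are positive at $(p+\lambda u,r)$, so $\Pi$ coincides with $P\times R$ near this point. This proves (2) and shows that $\Pi$ has nonempty interior. It also follows that $\rec\Pi=\rec P\times\rec R$, which gives (1) and pointedness.

At a vertex of $P\times R$, a cut is positive unless the appropriate component of the vertex lies on the spare edge of that cut. Thus all cuts are positive at pairs of principal vertices, which gives (3). For the same reason, all cuts other than $\varphi$ are positive at the points in \eqref{eq:marks}. These points are therefore vertices of $P\times R$ that lie in $\Pi$, which gives (4).
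\end{proof}

\subsection{Realizations of the cone}

We call the ray of $Q$ through $(p,r,1)$ \emph{principal} if both $p$ and $r$ are principal.

\begin{proposition}\label{prop:grid}
Let $Q'\subset\R^{n+1}$ be a pointed polyhedral cone combinatorially equivalent to $Q$. Then there is a linear automorphism $T$ of $\R^{n+1}$ that sends each principal ray of $Q$ to the corresponding ray of $Q'$.
\end{proposition}

\begin{proof}
\textbf{Step 1. The product structure.}
By Lemma \ref{lem:cuts}(1), the cones $\rec P$ and $\rec R$ are faces of $Q$ of dimensions $2$ and $m$, and every extreme ray of the facet $Q\cap\{t=0\}$ lies in one of them. So the corresponding faces of $Q'$ span complementary subspaces of the hyperplane of the corresponding facet. After a linear change of coordinates, these subspaces are $\R^2\times0\times0$ and $0\times\R^m\times0$, and $t\geq0$ on $Q'$.

For a facet $F$ of $R$, the facet of $Q$ over $\Pi_F$ contains $\rec P$. Hence the corresponding facet of $Q'$ is defined by an inequality $\ell_F(r,t)\geq0$ that does not involve $p$. Any face of $Q'$ spans the intersection of the facet hyperplanes containing it. By Lemma \ref{lem:cuts}(2), it follows that, for each nonempty face $f$ of $R$, the equations
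\[
\ell_F(r,1)=0\qquad(F\supset f)
\]
define an affine subspace of $\R^m$ of dimension $\dim f$. In particular, each vertex $r$ of $R$ determines a point $r'\in\R^m$. The face of $Q'$ corresponding to $\Pi_{\{r\}}$ consists of points of the form $(p,tr',t)$. Comparing incidences, we obtain
\begin{equation}\label{eq:incidence}
\ell_F(r',1)=0\ \text{ if }r\in F,\qquad\ell_F(r',1)>0\ \text{ if }r\notin F.
\end{equation}

Consequently, the points $r'$ are distinct, and those arising from $R_{kl}$ lie in a plane. Each edge of $R_{kl}$ is its intersection with a facet of $R$. So, by \eqref{eq:incidence}, the line through the images of two consecutive vertices of $R_{kl}$ has the images of all other vertices of $R_{kl}$ strictly on one side. These images are therefore the vertices of a convex polygon, in the original cyclic order.

The same argument gives a point $p'\in\R^2$ for each vertex $p$ of $P$, with the same properties. If a vertex $(p,r)$ of $P\times R$ lies in $\Pi$, then its counterpart in $Q'$ is the ray through $(p',r',1)$.

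\textbf{Step 2. Parallel chords.}
Consider a relation $\{ab,cd\}$ of $P$ and its cut $\varphi$. The face of $Q'$ corresponding to $\Pi\cap\{\varphi=0\}$ is exposed by a linear function. At $t=1$, write this function as $\psi'(s)-\alpha'(p)$, with $\psi'$ affine and $\alpha'$ linear. By \eqref{eq:marks} and Lemma \ref{lem:cuts}(4),
\[
\alpha'(a')=\alpha'(b')=\psi'(r'),\qquad\alpha'(c')=\alpha'(d')=\psi'(\tilde r')\neq\alpha'(a').
\]
So $\alpha'$ is constant on each of the two chords but not on their plane, and the chords are parallel. The argument applies equally to the relations of $R$, since the four points of such a relation have coplanar images by Step 1.

\textbf{Step 3. Conclusion.}
By Proposition \ref{prop:chords}(4), the map $p\mapsto p'$ agrees on $D$ with an affine automorphism of $\R^2$, and $r\mapsto r'$ is affine on each $\iota_{kl}(D)$. Hence, on all principal vertices of $R$, the latter agrees with the affine map of $\R^m$ determined by the images of $0,e_1,\dots,e_m$. These images are affinely independent, by \eqref{eq:incidence} applied to the coordinate facets. The homogenization of the product of the two affine automorphisms is the required map.
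\end{proof}

\section{Polytopes that cannot be shrunk}\label{sec:proof}

In this section, we choose the metric and prove the main theorem. For $r\in\R^m$, define
\[
j_r\colon\R^3\to\R^{n+1},\qquad j_r(p,t)=(p,tr,t).
\]

\begin{lemma}\label{lem:metric}
There is a polytope $K\subset\R^n$, with the origin in its interior, such that the following holds for all sufficiently small $\varepsilon>0$. There is a linear automorphism $L_\varepsilon$ of $\R^{n+1}$ with $L_\varepsilon(Q)=Q(X_\varepsilon(K))$, and, with $G_\varepsilon=L_\varepsilon^*G^1$, the chain $(q_0,1),\dots,(q_9,1)$ is taut for $j_r^*G_\varepsilon$ for every principal vertex $r$ of $R$.
\end{lemma}

\begin{proof}
Fix an interior point $(p_0,r_0)$ of $\Pi$ and a vector $u\in\rec R\setminus\{0\}$. Choose a Euclidean norm $\|\cdot\|$ on $\R^2\times\R^m$ for which $(p,t)\mapsto(p-tp_0,tu)$ is an isometric embedding of $(\R^3,g_0)$. For $\lambda>0$, let $\langle\cdot,\cdot\rangle_\lambda$ be the inner product with norm $(p,r)\mapsto\|(p,-r/\lambda)\|$, and let $o=(p_0,r_0+\lambda u)$. Since $o$ is an interior point of $\Pi$ and $\Pi$ contains no line, the set
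\[
K_0=\{x\in\R^n:\langle y-o,x\rangle_\lambda\geq-1\text{ for all }y\in\Pi\}
\]
is a compact polytope with nonempty interior. Let $K=K_0-x_0$, where $x_0$ is an interior point of $K_0$. We identify $(\R^n,\langle\cdot,\cdot\rangle_\lambda)$ isometrically with standard Euclidean space. By polarity, $Q(X_\varepsilon(K))$ is the image of $Q$ under
\[
L_\varepsilon(y,t)=\big(y-to,\ \varepsilon(t+\langle y-to,x_0\rangle_\lambda)\big).
\]
The quadratic form of $j_r^*G_\varepsilon$ is therefore
\[
(p,t)\longmapsto\Big\|\Big(p-tp_0,\ tu-t\,\frac{r-r_0}{\lambda}\Big)\Big\|^2+\varepsilon^2\ell(p,t)^2,
\]
where $\ell$ is linear and independent of $\varepsilon$. The first term tends to $g_0$ as $\lambda\to\infty$. There are finitely many principal vertices, so Lemma \ref{lem:taut} and Proposition \ref{prop:chords}(2) give the result if we first fix $\lambda$ large and then take $\varepsilon$ small.
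\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $K$ and $\varepsilon$ be as in Lemma \ref{lem:metric}, and let $X=X_\varepsilon(K)$. Consider the $n+1$ facets of $Q$ arising from the edges $q_0q_1$, $q_1q_2$, $q_2q_3$ of $P$ and from the $m$ coordinate facets of $R$. Their defining linear functions are independent: the three lines have no common projective point, and the other $m$ functions are the coordinates of $r$. So they correspond to vertices of $X$ spanning an $n$-simplex $\Delta$. The hyperplane of each of these facets is spanned by principal rays, since $q_0,\dots,q_3$ and $0,e_1,\dots,e_m$ are principal.

Let $X'$ satisfy (1) and (2), in the space of curvature $\kappa$. Apply Proposition \ref{prop:grid} to $Q'=Q(X')$, and put $G=T^*G^\kappa$. We claim that $G$ is a positive multiple of $G_\varepsilon$.

Let $r$ be a principal vertex of $R$. By Lemma \ref{lem:cuts}(3), the vectors $j_r(q_{k-1},1)$ and $j_r(q_k,1)$ correspond to adjacent facets of $X$. By \eqref{eq:angle} and the assumption on the angles, Lemma \ref{lem:taut} applies to $j_r^*G$ and the inner product $j_r^*G_\varepsilon$. Thus $G$ is a positive multiple of $G_\varepsilon$ on the image of $j_r$. All these images contain $U=\R^2\times0\times0$, so the multiple is independent of $r$. After rescaling $T$, the form $H=G-G_\varepsilon$ vanishes on each of them.

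These images span $\R^{n+1}$, so $H(U,\cdot)=0$. Moreover, the polynomial
\[
r\longmapsto H\big((0,r,1),(0,r,1)\big)
\]
has degree at most two and vanishes at every principal vertex of $R$. By Proposition \ref{prop:chords}(3), it vanishes on every coordinate two-plane of $\R^m$. Each of its monomials involves at most two variables, so it is zero. Hence $H=0$, as claimed.

Since $T$ is invertible, $G^\kappa$ is positive definite. So $\kappa=1$, and $O=TL_\varepsilon^{-1}$ is orthogonal. The map $O$ sends the principal rays of $Q(X)$ to the corresponding rays of $Q(X')$. It therefore sends the hyperplanes of our $n+1$ facets to the corresponding hyperplanes. It also respects their inner sides, because the principal rays span $\R^{n+1}$. The unit inner normals of the facets of a dual cone are the vertices of the spherical polytope. Thus $O$ sends the vertices of $\Delta$ to vertices of $X'$, and $O(\Delta)\subset X'$.

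Finally, in any family satisfying (1) and (2) of Conjecture \ref{conj}, every $X_t$ with $t<1$ contains a ball whose radius is the inradius of $\Delta$. The same is then true of the limit $X_1$, and $\dim X_1=n$.
\end{proof}

\section{Shrinking small polytopes}\label{sec:small}

In this section, we prove Theorem \ref{thm:small}. Write
\[
K=\{x:\langle n_i,x\rangle\leq h_i\text{ for all }i\},\qquad|n_i|=1,\quad h_i>0,
\]
with one inequality for each facet. By \eqref{eq:angle}, the exterior angles $\beta_{ij}=\pi-\theta_{ij}$ of $X_{\sqrt w}(K)$ are given by
\begin{equation}\label{eq:beta}
\cos\beta_{ij}(K,w)=\frac{\langle n_i,n_j\rangle+wh_ih_j}{\sqrt{(1+wh_i^2)(1+wh_j^2)}}.
\end{equation}
They are smooth functions of $(n,h,w)$ near $w=0$, where they equal the exterior angles of $K$. At $w=0$, put
\[
n_{ij}=\frac{n_j-n_i\cos\beta_{ij}}{\sin\beta_{ij}},\qquad h_{ij}=\frac{h_j-h_i\cos\beta_{ij}}{\sin\beta_{ij}}.
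\]
Then $n_{ij}$ is the outer unit conormal of the $i$-th facet along its intersection with the $j$-th facet, and $\langle n_{ij},y\rangle<h_{ij}$ for $y$ in the relative interior of the $i$-th facet. Differentiating \eqref{eq:beta} at $w=0$ gives
\begin{equation}\label{eq:variation}
\dot\beta_{ij}=\mathcal A(\dot n)_{ij}-\frac{\dot w}{2}(h_ih_{ij}+h_jh_{ji}),\qquad
\mathcal A(\dot n)_{ij}\coloneqq-\langle\dot n_i,n_{ij}\rangle-\langle\dot n_j,n_{ji}\rangle .
\end{equation}
The linear map $\mathcal A$ is defined on all families $\dot n$ with $\dot n_i\perp n_i$.

For a three-dimensional polytope with $E$ edges, we use two known results.
\begin{enumerate}[label=(\alph*)]
\item (Legendre and Steinitz; see \cite{SR, RSZ}.) The polytopes near $K$ of the same combinatorial type, described by their vertices and facet planes, form a smooth manifold $\mathcal R$ of dimension $E+6$.
\item (Infinitesimal Stoker theorem of Mazzeo and Montcouquiol \cite{MM}; see also Winter \cite{Winter}.) If a vector in $T_K\mathcal R$ preserves all dihedral angles to first order, then there is a skew-symmetric matrix $S$ with $\dot n_i=Sn_i$ for all $i$.
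\end{enumerate}

\begin{lemma}\label{lem:image}
Suppose that $K$ is simple or that $n\leq3$. Then every vector in the image of $\mathcal A$ is the derivative at $s=0$ of the exterior angles of a smooth family $K_s$ of polytopes combinatorially equivalent to $K=K_0$.
\end{lemma}

\begin{proof}
If $K$ is simple, in particular if $n=2$, its facet hyperplanes can be perturbed freely. Suppose that $n=3$. Let $Z\subset T_K\mathcal R$ be the subspace on which $\dot n=0$, and let $d=\dim Z$. By (b), the differential of the angles on $T_K\mathcal R$ has kernel of dimension at most $d+3$. By (a), its image has dimension at least $E+3-d$. This image is contained in that of $\mathcal A$, so it suffices to prove that $\operatorname{rank}\mathcal A\leq E+3-d$.

The edge lengths $l_{ij}$ satisfy $\sum_jl_{ij}n_{ij}=0$ for each facet $i$. For a vector in $Z$, differentiation gives $\sum_j\dot l_{ij}n_{ij}=0$. Therefore $(\dot l_{ij})\in\R^E$ is orthogonal to the image of $\mathcal A$. If moreover $\dot l=0$, then all edge vectors are stationary, and the given vector is a translation. So the orthogonal complement of the image of $\mathcal A$ has dimension at least $d-3$.
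\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:small}]
Choose $y_i$ in the relative interior of the $i$-th facet, and set
\[
\dot n_i=\tfrac12h_i(y_i-h_in_i).
\]
Let $K_s$ be the family provided by Lemma \ref{lem:image} for the vector $\mathcal A(\dot n)$. By \eqref{eq:variation}, at $(s,w)=(0,0)$ we have
\[
(\partial_s-\partial_w)\beta_{ij}(K_s,w)=\frac{h_i}{2}\big(h_{ij}-\langle n_{ij},y_i\rangle\big)+\frac{h_j}{2}\big(h_{ji}-\langle n_{ji},y_j\rangle\big)>0
\]
for every pair of adjacent facets. Choose $\delta>0$ so that these derivatives remain positive on $[0,\delta]^2$. For $\varepsilon^2\leq\delta$ and $0\leq t<1$, define
\[
X_t=X_{\varepsilon\sqrt{1-t}}(K_{t\varepsilon^2}).
\]
These polytopes have the combinatorial type of $K$, and their exterior angles $\beta_{ij}(K_{t\varepsilon^2},(1-t)\varepsilon^2)$ strictly increase with $t$. As $t\to1$, they converge to the point $(0,1)\in\sph^n$. This completes the proof.
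\end{proof}

\end{document}
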